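\documentclass[a4paper,twoside]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{definition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title[The Approximation Property for connected Lie groups]{A short proof of the characterization of connected Lie groups with the Approximation Property}
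\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haagerup, Knudby and de Laat showed that a connected Lie group has the Approximation Property (AP) exactly when its Levi factor has no simple factor of real rank at least $2$. We give a short proof that uses none of the earlier results on the AP for simple Lie groups. In higher rank, an integration by parts along root vectors shows that smoothed point masses on a one-parameter subgroup converge in the predual of $M_0A(G)$. The argument takes place in the given group, and it is the same for all root systems and all centers. Real rank $1$ is treated by an explicit factorization, also without case distinctions. As a by-product, we obtain property (T$^\ast$) for all connected simple higher rank Lie groups, including those with infinite center.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

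The purpose of this article is to give a short and self-contained proof of the theorem of Haagerup, Knudby and de Laat \cite{HKdL} that determines which connected Lie groups have the Approximation Property (AP). This property, due to Haagerup and Kraus \cite{HK}, asks that the constant function $1$ lie in the weak$^\ast$ closure of the Fourier algebra $A(G)$ inside the space $M_0A(G)$ of completely bounded Fourier multipliers.

The theorem was reached in several steps. Simple Lie groups with real rank $1$ and finite center are weakly amenable by the work of Cowling and Haagerup \cite{CH}, so they have the AP. Lafforgue and de la Salle \cite{LdlS} showed that $\SL(3,\bbR)$ does not, and Haagerup and de Laat showed the same for $\Sp(2,\bbR)$ \cite{HdL1} and for its universal covering group \cite{HdL2}. These three groups were treated separately, by estimating spherical functions of compact groups and chaining the estimates along zigzag paths in a Weyl chamber. They account for all simple higher rank groups, each of which contains a subgroup locally isomorphic to $\SL(3,\bbR)$ or $\Sp(2,\bbR)$. Finally, property (T$^\ast$) was introduced in \cite{HKdL} to deal with Levi factors that are not closed. Knudby \cite{Knudby} later found a short proof of this last step without property (T$^\ast$), which still rests on \cite{HdL1} and \cite{HdL2}. For $\SL_3$, a simplified argument is presented in \cite{dlS}.

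We replace all the higher rank steps by the following statement, in which $M_0A(G)_\ast$ is the predual of $M_0A(G)$.

\begin{thmA}\label{thm:convergence}
Let $G$ be a connected Lie group whose Lie algebra contains a simple subalgebra with real rank at least $2$. Then there is a one-parameter subgroup $(a_t)$ of $G$, tending to infinity as $t\to+\infty$, such that $f*\delta_{a_t}*h$ converges in the norm of $M_0A(G)_\ast$ as $t\to+\infty$, for all $f,h\in C_c^\infty(G)$.
\end{thmA}

If $f$ and $h$ are probability densities, the limit vanishes on $A(G)$ and takes the value $1$ at the constant function $1$, so $G$ fails the AP. We prove Theorem \ref{thm:convergence} by showing that the derivative in $t$ decays exponentially. The only estimate needed is Lemma \ref{lem:decay}, whose proof is an integration by parts. Higher rank enters through the existence of two adjacent simple roots. No compact subgroup, special function or rank $2$ subgroup appears, and the subgroups that we use need not be closed. For this reason, neither the center nor the position of the Levi factor in $G$ requires any attention.

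Together with a direct argument in real rank $1$, this gives the main theorem \cite[Theorem C]{HKdL}.

\begin{thmA}\label{thm:main}
Consider a connected Lie group $G$ with Levi decomposition $G=RS$, and let $S_1,\ldots,S_n$ be connected simple Lie groups whose direct product is locally isomorphic to $S$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $G$ has the AP,
\item $S$ has the AP,
\item every $S_i$ has the AP,
\item every $S_i$ has real rank $0$ or $1$.
\end{enumerate}
\end{thmA}

Apart from textbook Lie theory, the proof uses only the general facts on multipliers and the AP listed in Sections \ref{subsec:multipliers} and \ref{subsec:ap}. A reader who is willing to quote \cite{CH} can skip the rank $1$ argument.

The proof of Theorem \ref{thm:convergence} also identifies the limit. Recall from \cite{HKdL} that $M_0A(G)$ has exactly one left invariant mean, and that $G$ has property (T$^\ast$) if this mean lies in $M_0A(G)_\ast$.

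\begin{thmA}\label{thm:tstar}
Every connected simple Lie group with real rank at least $2$ has property (T$^\ast$).
\end{thmA}

This was proved in \cite{HKdL} for groups with finite center and for the universal covering group of $\Sp(2,\bbR)$, and it was expected there to hold in general.

Several of the ideas below have earlier sources. Proving rigidity by means of a Cauchy family of probability measures is Lafforgue's method \cite{Lafforgue}. Restricting multipliers to nilpotent subgroups goes back to Haagerup \cite{Haagerup}. The closest precedents for Section \ref{sec:higherrank} are the works of Oppenheim \cite{Oppenheim} and of de Laat and de la Salle \cite{dLdlS} on actions on Banach spaces. They construct Cauchy families from averages over root subgroups, and \cite{dLdlS} does so separately for the root systems $A_2$ and $C_2$. Lemma \ref{lem:form} is the averaging trick of Day and Dixmier \cite{Day}, \cite{Dixmier}. Lemma \ref{lem:decay} combines it with the shearing argument familiar from horocycle flows (see \cite{Marcus}) and with the Mautner phenomenon (see \cite{Moore}). In real rank $1$, we follow \cite{dCH} and \cite{CH} in using a holomorphic family of bi-invariant functions, studied in Iwasawa coordinates. The norm bound that we obtain, and its use, parallel Ozawa's treatment of hyperbolic groups \cite{Ozawa}.

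Section \ref{sec:preliminaries} fixes notation and lists the results that we quote. Theorem \ref{thm:convergence} is proved in Section \ref{sec:higherrank}, and real rank $1$ is the subject of Section \ref{sec:rankone}. Theorems \ref{thm:main} and \ref{thm:tstar} are deduced in Sections \ref{sec:connected} and \ref{sec:tstar}, respectively.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $G$ is a connected Lie group with Lie algebra $\fg$. Inner products are linear in the first variable.

\subsection{The Fourier algebra and its multipliers}\label{subsec:multipliers}
The Fourier algebra $A(G)$ is the set of functions $g\mapsto\langle\lambda(g)\xi,\eta\rangle$, where $\lambda$ is the left regular representation and $\xi,\eta\in L^2(G)$. We have
\[
C_c^\infty(G)\subset A(G)\subset C_0(G)
\]
by \cite{Eymard} (for the first inclusion, see also \cite[Th\'eor\`eme 3.1]{DM}).

By \cite{BF}, a function $\varphi$ belongs to $M_0A(G)$ if and only if there are bounded continuous maps $P,Q$ from $G$ to a Hilbert space such that
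\begin{equation}\label{eq:factorization}
\varphi(x^{-1}y)=\langle P(x),Q(y)\rangle,\qquad x,y\in G,
\end{equation}
and $\|\varphi\|_{M_0A(G)}$ is the infimum of $\|P\|_\infty\|Q\|_\infty$ over all such pairs. In particular, $A(G)\subset M_0A(G)$, the norm of $M_0A(G)$ dominates the uniform norm, and left and right translations are isometries of $M_0A(G)$.

\subsection{The Approximation Property}\label{subsec:ap}
We regard $L^1(G)$ as the space of absolutely continuous complex measures on $G$, with the total variation norm $\|\cdot\|_1$. For $f\in L^1(G)$, put $\langle f,\varphi\rangle=\int\varphi\,df$ and
\[
\|f\|_\ast=\sup\{|\langle f,\varphi\rangle| \mid \|\varphi\|_{M_0A(G)}<1\}\leq\|f\|_1.
\]
The completion of $L^1(G)$ in this norm is denoted by $M_0A(G)_\ast$, and its dual is $M_0A(G)$ \cite[Proposition 1.10]{dCH}. By dominated convergence, a bounded sequence in $M_0A(G)$ that converges pointwise to an element of $M_0A(G)$ also converges to it in the weak$^\ast$ topology.

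By the Hahn--Banach theorem, $G$ has the AP if and only if $\langle\omega,1\rangle=0$ for every $\omega\in M_0A(G)_\ast$ that vanishes on $A(G)$.

We use two general facts from \cite[Section 1]{HK}. Amenable locally compact groups, such as compact or solvable ones, have the AP. If a closed normal subgroup and the corresponding quotient have the AP, then so does the whole group \cite[Theorem 1.15]{HK}.

\subsection{Convolution}\label{subsec:convolution}
We write convolution as juxtaposition and identify $g\in G$ with the point mass $\delta_g$. Since translations are isometries of $M_0A(G)$,
\begin{equation}\label{eq:module}
\|f\mu\|_\ast\leq\|f\|_\ast\|\mu\|_1
\end{equation}
for all $f\in L^1(G)$ and all complex measures $\mu$.

Let $\cD\subset L^1(G)$ be the space of measures with a density in $C_c^\infty(G)$. We identify $X\in\fg$ with the distribution $\frac{d}{ds}\big|_{s=0}\delta_{\exp(sX)}$. Thus, for $f\in\cD$,
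\[
fX=\frac{d}{ds}\Big|_{s=0}f\exp(sX),\qquad Xf=\frac{d}{ds}\Big|_{s=0}\exp(sX)f.
\]
These derivatives exist in $L^1(G)$ and belong to $\cD$. Convolution of compactly supported distributions is associative, and for $X,Y\in\fg$, $g\in G$ and $f\in\cD$, we have
\[
XY-YX=[X,Y],\qquad gX=(\Ad(g)X)g,\qquad \|\exp(sX)f-f\|_1\leq|s|\,\|Xf\|_1.
\]

\subsection{Restricted roots}\label{subsec:roots}
We refer to \cite[Chapters II, VI and VII]{Knapp} for the following. Let $\fs$ be a non-compact simple real Lie algebra with Cartan decomposition $\mathfrak{k}+\mathfrak{p}$, and let $\fa$ be a maximal abelian subspace of $\mathfrak{p}$. The real rank of $\fs$ is $\dim\fa$. We have $\fs=\fs_0\oplus\bigoplus_{\gamma}\fs_\gamma$, where $\gamma$ runs through the restricted roots. These form an irreducible, possibly non-reduced, root system in $\fa^\ast$. Let $\Pi$ be a set of simple roots. For every root $\gamma$, there are $E_\gamma\in\fs_\gamma$ and $F_\gamma\in\fs_{-\gamma}$ such that $H_\gamma=[E_\gamma,F_\gamma]\in\fa$ is the coroot of $\gamma$. We need three properties of $\Pi$.
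\begin{enumerate}[(R1)]
\item The set $\Pi$ is a basis of $\fa^\ast$, and the $H_\alpha$ with $\alpha\in\Pi$ form a basis of $\fa$.
\item The difference of two distinct simple roots is not a root.
\item If the real rank is at least $2$, then for every $\alpha\in\Pi$ there is a $\beta\in\Pi\setminus\{\alpha\}$ with $\alpha(H_\beta)\neq0$, because the Dynkin diagram is connected.
\end{enumerate}

\subsection{The Levi decomposition}\label{subsec:levi}
Write $\fg=\mathfrak{r}\rtimes(\fs_1\oplus\cdots\oplus\fs_n)$, where $\mathfrak{r}$ is the solvable radical and the $\fs_i$ are simple. The analytic subgroups $R$ and $S$ corresponding to $\mathfrak{r}$ and $\fs_1\oplus\cdots\oplus\fs_n$ give a Levi decomposition $G=RS$ (see \cite[Section 3.18]{Varadarajan}). The group $R$ is closed, normal and solvable. The group $S$ may fail to be closed, and it always carries its own Lie group topology.

\section{Convergence in higher rank}\label{sec:higherrank}

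In this section, we prove Theorem \ref{thm:convergence}. Complete boundedness is used through the following lemma.

\begin{lem}\label{lem:form}
Let $N$ be a solvable subgroup of $G$, and let $\|\varphi\|_{M_0A(G)}<1$. There is a positive semidefinite Hermitian form $(\cdot\mid\cdot)$ on $L^1(G)$ such that for all $f,f'\in L^1(G)$ and $n\in N$,
\[
(fn\mid f'n)=(f\mid f'),\qquad |(f\mid f')|\leq\|f\|_1\|f'\|_1,\qquad |\langle f,\varphi\rangle|^2\leq(f\mid f).
\]
\end{lem}

\begin{proof}
Choose $P$ and $Q$ as in \eqref{eq:factorization}, with values in the unit ball, and put $\xi(f)=\int P(g^{-1})\,df(g)$. Being solvable, $N$ is amenable as a discrete group. Let $M$ be a left invariant mean on $\ell^\infty(N)$, and define
\[
(f\mid f')=M\big(n\mapsto\langle\xi(fn),\xi(f'n)\rangle\big).
\]
The first two properties are immediate. For every $n\in N$, we have
\[
\langle\xi(fn),Q(n^{-1})\rangle=\int\langle P((gn)^{-1}),Q(n^{-1})\rangle\,df(g)=\langle f,\varphi\rangle.
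\]
Hence $|\langle f,\varphi\rangle|^2\leq\|\xi(fn)\|^2$, and applying $M$ gives the third property.
\end{proof}

\begin{lem}\label{lem:decay}
Let $X,Y,H\in\fg$, and put $Z=[Y,X]$ and $a_t=\exp(tH)$. Suppose that $X$ and $Y$ lie in a solvable subalgebra, that $[Y,Z]=0$, and that $[H,Y]=Y$. Then for all $f,h\in\cD$,
\[
\|fZa_th\|_\ast=O(e^{-t/5})\qquad\text{as }t\to+\infty.
\]
\end{lem}

\begin{proof}
Put $v=fZ$ and $y_s=\exp(sY)$. For an integer $m\geq1$, consider the average
\[
v_m=\frac1m\sum_{j=1}^m vy_{jm}.
\]
We show that $v_m$ is small, and that $v_ma_th$ is close to $va_th$.

Let $N$ be the analytic subgroup of a solvable subalgebra containing $X$ and $Y$. Fix $\varphi$ with $\|\varphi\|_{M_0A(G)}<1$, and take the form given by Lemma \ref{lem:form}. Differentiating its invariance under $\exp(sX)$ gives $(uX\mid u')=-(u\mid u'X)$ for $u,u'\in\cD$. Since $[Y,Z]=0$, we have $\Ad(y_s)X=X+sZ$, that is, $sZy_s=y_sX-Xy_s$. Therefore,
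\[
s\,(vy_s\mid v)=(fy_sX\mid v)-(fXy_s\mid v)=-(fy_s\mid vX)-(fXy_s\mid v).
\]
It follows that $|(vy_s\mid v)|\leq C/|s|$ for $s\neq0$, where $C=\|f\|_1\|vX\|_1+\|fX\|_1\|v\|_1$. Separating the diagonal terms from the others, we obtain
\[
|\langle v_m,\varphi\rangle|^2\leq(v_m\mid v_m)=\frac1{m^2}\sum_{i,j=1}^m(vy_{(i-j)m}\mid v)\leq\frac{\|v\|_1^2+C}{m}.
\]
The right-hand side does not depend on $\varphi$, so $\|v_m\|_\ast=O(m^{-1/2})$.

Since $[H,Y]=Y$, we have $y_sa_t=a_ty_{se^{-t}}$. Hence, for $0\leq s\leq m^2$,
\[
\|vy_sa_th-va_th\|_1\leq\|v\|_1\|y_{se^{-t}}h-h\|_1\leq m^2e^{-t}\|v\|_1\|Yh\|_1.
\]
Averaging over $s=m,2m,\ldots,m^2$ and using \eqref{eq:module}, we find
\[
\|va_th\|_\ast\leq\|v_m\|_\ast\|h\|_1+m^2e^{-t}\|v\|_1\|Yh\|_1.
\]
Now take $m=\lceil e^{2t/5}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
Let $\fs\subset\fg$ be simple with real rank at least $2$. By (R1), there is an $H\in\fa$ with $\alpha(H)=1$ for all $\alpha\in\Pi$. Put $a_t=\exp(tH)$. As $t\to+\infty$, the element $a_t$ leaves every compact subset of $G$, because $\Ad(a_t)E_\alpha=e^tE_\alpha$ for $\alpha\in\Pi$. We claim that
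\begin{equation}\label{eq:roots}
\|fZa_th\|_\ast=O(e^{-t/5})\qquad\text{for all }f,h\in\cD,\ \alpha\in\Pi,\ Z\in\fs_\alpha\cup\fs_{-\alpha}.
\end{equation}
If $Z\in\fs_\alpha$, then $fZa_th=e^{-t}fa_tZh$, and the claim is clear.

Let $Z\in\fs_{-\alpha}$. Choose $\beta$ as in (R3), and put
\[
Y=E_\beta\in\fs_\beta,\qquad X=-\frac{[F_\beta,Z]}{\alpha(H_\beta)}\in\fs_{-\alpha-\beta}.
\]
Then $[H,Y]=Y$, and $[Y,Z]=0$ by (R2). By the Jacobi identity, $[Y,[F_\beta,Z]]=[H_\beta,Z]=-\alpha(H_\beta)Z$, so $[Y,X]=Z$. Choose a linear functional $\ell$ on $\fa^\ast$ with $\ell(\alpha)=-2$ and $\ell(\beta)=1$. Then $X$ and $Y$ lie in the nilpotent subalgebra $\bigoplus_{\ell(\gamma)>0}\fs_\gamma$. Lemma \ref{lem:decay} applies and proves \eqref{eq:roots}.

For $\alpha\in\Pi$, we have
\[
fH_\alpha a_th=(fE_\alpha)F_\alpha a_th-(fF_\alpha)E_\alpha a_th,
\]
and \eqref{eq:roots} applies to both terms. Since $H$ is a linear combination of these $H_\alpha$,
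\[
\Big\|\frac{d}{dt}fa_th\Big\|_\ast=\|fHa_th\|_\ast=O(e^{-t/5}).
\]
This is integrable on $[0,\infty)$, so $fa_th$ converges in $M_0A(G)_\ast$.
\end{proof}

For instance, in $\mathfrak{sl}(3,\bbR)$ we have $H=\operatorname{diag}(1,0,-1)$, and Lemma \ref{lem:decay} is applied to the triples of matrix units $(X,Y,Z)=(e_{31},e_{23},e_{21})$ and $(-e_{31},e_{12},e_{32})$.

\begin{cor}\label{cor:failure}
If $\fg$ contains a simple subalgebra with real rank at least $2$, then $G$ does not have the AP.
\end{cor}

\begin{proof}
Let $f\in\cD$ be a probability measure, and let $\omega=\lim_{t\to+\infty}fa_tf\in M_0A(G)_\ast$. For $\varphi\in M_0A(G)$,
\[
\langle\omega,\varphi\rangle=\lim_{t\to+\infty}\iint\varphi(xa_ty)\,df(x)\,df(y).
\]
This equals $1$ for $\varphi=1$, and it equals $0$ for $\varphi\in A(G)\subset C_0(G)$.
\end{proof}

\section{Groups with real rank one}\label{sec:rankone}

In this section, $G$ is a connected simple Lie group with real rank $1$ and trivial center. We show that small negative powers of the function
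\[
p(g)=\|\Ad(g)\|_{\mathrm{HS}}^2
\]
are uniformly bounded in $M_0A(G)$, and we deduce the AP. The Hilbert--Schmidt norm refers to the inner product on $\fg$ defined by the Killing form and a Cartan involution.

Let $G=NAK$ be a corresponding Iwasawa decomposition. The group $K$ is compact and $p$ is $K$-bi-invariant. The restricted root decomposition is an orthogonal sum $\fg=\bigoplus_{j=-d}^d\fg_j$ with $d\in\{1,2\}$ and $\fg_{\pm d}\neq0$, and $\exp$ is a diffeomorphism from $\bigoplus_{j>0}\fg_j$ onto $N$. Write $A=\{a(r)\mid r>0\}$, where $\Ad(a(r))$ acts on $\fg_j$ by $r^j$, and put $\sigma_r(n)=a(r)na(r)^{-1}$ for $n\in N$. Note that $p(a(r))\geq\max(r,r^{-1})^{2d}$. Since $G=KAK$, it follows that $p\geq1$.

\begin{lem}\label{lem:q}
There is a smooth proper function $q\colon N\times\bbR^2\to[0,\infty)$ such that
\begin{enumerate}[(i)]
\item $q(n,u,v)=(uv)^{2d}\,p\big(a(u)^{-1}na(v)\big)$ for $u,v>0$,
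\item $q(\sigma_r(n),ru,rv)=r^{4d}q(n,u,v)$ for $r>0$,
\item $q(n,u,v)\geq u^{4d}+v^{4d}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n_{ij}\colon\fg_j\to\fg_i$ denote the blocks of $\Ad(n)$, and define
\[
q(n,u,v)=\sum_{i,j=-d}^d u^{2(d-i)}v^{2(d+j)}\|n_{ij}\|_{\mathrm{HS}}^2.
\]
This function is smooth and satisfies (i). Property (ii) follows from $\sigma_r(n)_{ij}=r^{i-j}n_{ij}$. The diagonal blocks $n_{jj}$ are identity maps, so the terms with $i=j=\pm d$ give (iii).

We claim that $q$ vanishes only at $(e,0,0)$. By (iii), it suffices to show that $n_{d,-d}\neq0$ for $n\neq e$. Let $B$ be the minimal parabolic subgroup with Lie algebra $\bigoplus_{j\leq0}\fg_j$. It preserves both $\fg_{-d}$ and $\fg_{<d}=\bigoplus_{j<d}\fg_j$, and $B\cap N=\{e\}$. In real rank $1$, the Bruhat decomposition \cite[Theorem 7.40]{Knapp} reads $G=B\cup BwB$, where $\Ad(w)\fg_j=\fg_{-j}$. Thus, any $n\neq e$ has the form $bwb'$ with $b,b'\in B$. Then $\Ad(n)\fg_{-d}=\Ad(b)\fg_d$ is not contained in $\fg_{<d}$, which proves the claim.

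In exponential coordinates, $N\times\bbR^2$ is a vector space on which the dilations in (ii) act diagonally by positive powers of $r$. Every non-zero point is a dilate of a point of the unit sphere, and $q$ has a positive minimum on this sphere. By (ii), the sublevel sets of $q$ are bounded.
\end{proof}

Fix a smooth function $\chi\colon\bbR\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. For $\re z>0$ and $g\in G$, define
\[
\varphi_z(g)=z\int_0^\infty s^{z}\chi\big(s^{2d}p(g)\big)\,\frac{ds}{s}=c(z)\,p(g)^{-z/(2d)},
\]
where $c(z)=z\int_0^\infty s^{z-1}\chi(s^{2d})\,ds$. The function $c$ is holomorphic. There is an $\varepsilon>0$ such that $\varepsilon^z\leq c(z)\leq1$ for real $z>0$, so $\varphi_z\to1$ pointwise as $z\downarrow0$.

\begin{lem}\label{lem:bound}
There is a constant $C$ such that $\varphi_z\in M_0A(G)$ and $\|\varphi_z\|_{M_0A(G)}\leq C|z|/\re z$ whenever $\re z>0$.
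\end{lem}

\begin{proof}
The function $\chi\circ q$ is smooth and compactly supported on the Lie group $N\times\bbR^2$, so it belongs to the Fourier algebra of that group. By \eqref{eq:factorization}, there are bounded continuous maps $P_0,Q_0$ from $N\times\bbR^2$ to a Hilbert space $\cH$ such that
\[
\chi\big(q(n^{-1}n',u,v)\big)=\langle P_0(n,-u,0),Q_0(n',0,v)\rangle.
\]
For $x=na(u)k$ and $y=n'a(v)k'$ in $G=NAK$, define $P(x),Q(y)\in L^2((0,\infty),\frac{dr}{r};\cH)$ by
\begin{align*}
P(x)(r)&=1_{\{ru\leq1\}}\,(ru)^{z}\,P_0(\sigma_r(n),-ru,0),\\
Q(y)(r)&=1_{\{rv\leq1\}}\,(rv)^{\bar z}\,Q_0(\sigma_r(n'),0,rv).
\end{align*}
The maps $P$ and $Q$ are continuous by dominated convergence, and
\[
\|P\|_\infty^2\leq\frac{\|P_0\|_\infty^2}{2\re z},\qquad \|Q\|_\infty^2\leq\frac{\|Q_0\|_\infty^2}{2\re z}.
\]
By Lemma \ref{lem:q}(iii), the indicator functions can be omitted in $\langle P(x),Q(y)\rangle$. Using (ii) and (i), and then substituting $s=r^2uv$, we obtain
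\begin{align*}
\langle P(x),Q(y)\rangle&=\int_0^\infty(r^2uv)^z\,\chi\big(q(\sigma_r(n^{-1}n'),ru,rv)\big)\,\frac{dr}{r}\\
&=\int_0^\infty(r^2uv)^z\,\chi\big((r^2uv)^{2d}p(x^{-1}y)\big)\,\frac{dr}{r}=\frac{\varphi_z(x^{-1}y)}{2z}.
\end{align*}
The lemma follows, with $C=\|P_0\|_\infty\|Q_0\|_\infty$.
\end{proof}

\begin{prp}\label{prp:rankone}
A connected simple Lie group with real rank $1$ and trivial center has the AP.
\end{prp}

\begin{proof}
Suppose that $\omega\in M_0A(G)_\ast$ vanishes on $A(G)$, and put $F(z)=\langle\omega,\varphi_z\rangle$ for $\re z>0$. For $f\in L^1(G)$, the function $\langle f,\varphi_z\rangle$ is holomorphic in $z$. By Lemma \ref{lem:bound}, $F$ is a locally uniform limit of such functions, so it is holomorphic as well.

In the polar coordinates $ka(e^t)k'$, with $t\geq0$, Haar measure has a density that grows at most exponentially in $t$ \cite[Theorem I.5.8]{Helgason}. For real $z>0$, we have $0\leq\varphi_z(a(e^t))\leq e^{-zt}$. Hence $\varphi_z\in L^2(G)$ for all large real $z$. Fix such a $z$, and let $\rho_j\in C_c(G)$ be probability densities whose supports shrink to $\{e\}$. The functions
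\[
\psi_j(g)=\int\varphi_z(gx)\rho_j(x)\,dx=\langle\lambda(g)\rho_j,\overline{\varphi_z}\rangle
\]
belong to $A(G)$ and converge pointwise to $\varphi_z$. As averages of translates of $\varphi_z$, they are bounded in $M_0A(G)$. Therefore $F(z)=\lim_j\langle\omega,\psi_j\rangle=0$.

It follows that $F$ vanishes identically. By Lemma \ref{lem:bound}, the sequence $(\varphi_{1/j})$ is bounded in $M_0A(G)$, and it converges pointwise to $1$. Thus, $\langle\omega,1\rangle=\lim_jF(1/j)=0$.
\end{proof}

\section{The Approximation Property for connected Lie groups}\label{sec:connected}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove the equivalence of (i) and (iv) for every connected Lie group. Applied to $S$ and to the groups $S_i$, it then gives the equivalence of (iv) with (ii) and with (iii).

If (iv) fails, then (i) fails by Corollary \ref{cor:failure}.

Suppose that (iv) holds, and let $\fs_i$ be the Lie algebra of $S_i$. The quotient of $G/R$ by its center is the product of adjoint groups $\Int(\fs_1)\times\cdots\times\Int(\fs_n)$. Each factor is either compact or covered by Proposition \ref{prp:rankone}, so it has the AP. The center of $G/R$ and the group $R$ are solvable, so they have the AP too. Since the AP is stable under extensions, $G$ has the AP.
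\end{proof}

\section{Property \texorpdfstring{(T$^\ast$)}{(T*)} for simple higher rank Lie groups}\label{sec:tstar}

This section is not needed for Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:tstar}]
We use the notation from the proof of Theorem \ref{thm:convergence}, with $\fs=\fg$. Fix a probability measure $h\in\cD$, and put $\omega(f)=\lim_{t\to+\infty}fa_th$ for $f\in\cD$. Then $\|\omega(f)\|_\ast\leq\|f\|_1$. The subspace
\[
\mathfrak{v}=\{X\in\fg\mid\omega(fX)=0\text{ for all }f\in\cD\}
\]
is a subalgebra, because $f[X,Y]=(fX)Y-(fY)X$. By \eqref{eq:roots}, it contains $\fs_{\pm\alpha}$ for all $\alpha\in\Pi$.

These spaces generate $\fg$. Indeed, $\mathfrak{v}$ is stable under $e^{\ad E_\alpha}e^{-\ad F_\alpha}e^{\ad E_\alpha}$, which permutes the root spaces according to the reflection in $\alpha$. So $\mathfrak{v}$ contains $\fs_\gamma$ for every indivisible root $\gamma$, and also $\fs_{2\gamma}=[\fs_\gamma,\fs_\gamma]$. The subalgebra generated by all root spaces is normalized by $\fs_0$, so it is a non-zero ideal. Hence $\mathfrak{v}=\fg$.

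It follows that $\frac{d}{ds}\omega(f\exp(sX))=0$ for all $X\in\fg$. Since $G$ is connected, $\omega(fg)=\omega(f)$ for all $g\in G$. For fixed $\varphi\in M_0A(G)$, the functional $f\mapsto\langle\omega(f),\varphi\rangle$ is therefore given by a right invariant element of $L^\infty(G)$, which must be constant. Thus, $\omega(f)$ depends only on the total mass of $f$.

Now let $f\in\cD$ be a probability measure. As a limit of probability measures, $\omega(f)$ is a mean on $M_0A(G)$. It belongs to $M_0A(G)_\ast$, and it is left invariant, because
\[
\langle\omega(f),\varphi(g\,\cdot)\rangle=\langle\omega(gf),\varphi\rangle=\langle\omega(f),\varphi\rangle
\]
for all $g\in G$ and $\varphi\in M_0A(G)$.
\end{proof}

\end{document}
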